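\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Probability gaps and derived length}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a word of length $\ell$ which holds with probability at least $1-4^{-\ell}$
in a finite metabelian group is a law, and that the L\'evai--Pyber conjecture is true in
virtually metabelian profinite groups, for arbitrary equations. We also show that both
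statements fail in derived length three for the word $x^n$, whenever $n$ is not
squarefree. This determines the least derived length in which $x^n$ has no probability
gap, answering a question of Yankovskiy. For prime $n$, there is a gap in every derived
length.
\end{abstract}

\maketitle

\section{Introduction}

Given a finite group $G$ and a word $w$ in the free group $F_k=F(x_1,\ldots,x_k)$, the
number
 $$
P_w(G)=\frac{|\{(g_1,\ldots,g_k)\in G^{\,k} \ : \ w(g_1,\ldots,g_k)=1\}|}{|G|^k}
 $$
measures how close $w$ is to being a law in $G$. For some words, it cannot approach $1$
without being equal to $1$. The best known example is the commutator.

\begin{thm}[Gustafson, \cite{G}]
A finite group $G$ with $P_{[x_1,x_2]}(G)>5/8$ is abelian.
\end{thm}

Let us say that $w$ has a \emph{gap} in a class of finite groups if there exists
$\delta>0$ such that every group $G$ in the class satisfies either $P_w(G)=1$ or
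$P_w(G)\leqslant 1-\delta$. In the class of all finite groups, gaps are known for $x^2$
and $x^3$ (see Laffey~\cite{La}), and for the $2$-Engel and metabelian words (see
Delizia--Jezernik--Moravec--Nicotera~\cite{DJMN}). Mann--Martinez~\cite{MM} proved that
every power word has a gap in the class of finite groups with a given number of
generators. Whether every word has a gap in the class of all finite groups was asked by
Dixon~\cite{Di}, and again by Amir--Blachar--Gerasimova--Kozma~\cite{ABGK}.

The following conjecture is a close relative of this question.

\begin{conj}[L\'evai--Pyber, \cite{LP}]\label{conj:LP}
Let $G$ be a profinite group and let $n\geqslant 1$. If the set of solutions to $x^n=1$
has positive Haar measure, then it contains a coset of an open subgroup.
\end{conj}

It is known for $n=2$ and $n=3$, see~\cite{LP} and~\cite{AS}.

Very recently, Yankovskiy~\cite{Y} answered the question about gaps in the negative: if
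$n$ is not squarefree, then $x^n$ has no gap in the class of finite soluble groups of
derived length at most $d$, for a suitable $d$. Denoting the least such $d$ by
$d_{\min}(n)$, his examples give
 $$
d_{\min}(n)\leqslant \lceil \log_2(p+1)\rceil+a-1,
 $$
whenever $p^a$ is the exact power of a prime $p$ dividing $n$, and $a\geqslant 2$.
In~\cite[Section~12.4]{Y} he asks for the value of $d_{\min}(n)$ and, in particular,
whether this bound is optimal.

Our purpose is to locate the exact derived length at which gaps disappear. It turns out
not to depend on $n$. The positive half of the answer concerns all words, and even words
with constants, so we begin by fixing the terminology.

\begin{df}
An \emph{equation of length $\ell\geqslant 1$} over a group $G$ is an expression
 $$
w=g_0\,x_{i_1}^{\e_1}\,g_1\,x_{i_2}^{\e_2}\cdots x_{i_\ell}^{\e_\ell}\,g_\ell ,
 $$
where $g_j\in G$, $1\leqslant i_j\leqslant k$ and $\e_j=\pm 1$. A tuple $x\in G^{\,k}$ is
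a \emph{solution} if $w(x)=1$.
\end{df}

Here is our main result.

\begin{thm}\label{thm:main}
Let $G$ be a finite group, let $N\unlhd G$ be metabelian, and let $w$ be an equation of
length $\ell$ over $G$, in $k$ variables. If the proportion of solutions in a coset $X$ of
$N^k$ in $G^{\,k}$ is at least $1-4^{-\ell}$, then every element of $X$ is a solution. In
particular, every word has a gap in the class of finite metabelian groups.
\end{thm}

Observe that the constant does not involve the number of generators, the exponent or the
nilpotency class. Since the theorem applies to cosets, it gives Conjecture~\ref{conj:LP}
for virtually metabelian groups, with $x^n$ replaced by any equation.

\begin{cor}\label{cor:prof}
Let $G$ be a virtually metabelian profinite group, and let $w$ be an equation over $G$.
Then the set of solutions to $w$ has the same Haar measure as its interior. In particular,
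it has positive measure if and only if it contains a coset of an open subgroup of
$G^{\,k}$.
\end{cor}

There is also a consequence for discrete groups. Say that a sequence of probability
measures on a group is \emph{equidistributed in finite quotients} if its image in each
finite quotient converges to the uniform measure. The steps of a lazy simple random walk
on a finitely generated group have this property.

\begin{cor}\label{cor:fg}
Let $G$ be a finitely generated metabelian group, and let $\{\mu_m\}_{m\in\N}$ be
equidistributed in finite quotients. If $w\in F_k$ has length $\ell\geqslant 1$ and
 $$
\limsup_{m\to\infty}\mu_m^{\times k}\big(\{x\in G^{\,k} \ : \ w(x)=1\}\big)\geqslant
1-4^{-\ell},
 $$
then $w$ is a law in $G$.
\end{cor}

The negative half of the answer says that Theorem~\ref{thm:main} and
Corollary~\ref{cor:prof} fail one step further up.

\begin{thm}\label{thm:three}
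Let $p$ be a prime, and let $n\geqslant 1$ be divisible by $p^2$. Then,
\begin{enumerate}
\item[(i)] for every $r\geqslant 1$, there is a finite $p$-group $G_r$ of derived length
at most $3$ with $1-p^{-r}\leqslant P_{x^n}(G_r)<1$;
\item[(ii)] there is a pro-$p$ group of derived length $3$ in which the set of solutions
to $x^n=1$ has positive measure and empty interior.
\end{enumerate}
\end{thm}

Together, Theorems~\ref{thm:main} and~\ref{thm:three} settle Yankovskiy's question.

\begin{cor}
If $n$ is not squarefree, then $d_{\min}(n)=3$.
\end{cor}

Finally, we show that prime exponents behave differently: for them, no bound on the
derived length leaves room for such examples.

\begin{thm}\label{thm:sqfree}
For every squarefree $n\geqslant 2$ and every $d\geqslant 1$, there exists $\delta>0$ with
the following property. Let $G$ be a finite group and let $N\unlhd G$ be soluble of
derived length at most $d$. Assume that $n$ is prime, or that $N$ is nilpotent. If the
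proportion of solutions to $x^n=1$ in a coset $X$ of $N$ is greater than $1-\delta$, then
every element of $X$ is a solution.
\end{thm}

\begin{cor}\label{cor:sqfree}
Conjecture~\ref{conj:LP} holds for a virtually soluble profinite group $G$ if $n$ is
prime, or if $n$ is squarefree and $G$ is virtually pronilpotent.
\end{cor}

\begin{rem}
We do not settle Conjecture~\ref{conj:LP}, or the existence of a gap, for squarefree $n$
in general. The constant in Theorem~\ref{thm:sqfree} tends to zero as $d$ grows and, for
composite $n$, our proof needs the nilpotency of $N$.
\end{rem}

\begin{rem}
All our gaps are obtained by showing that, when all the vertices but one of a suitable cube
are solutions, so is the remaining one. This is the familiar mechanism behind low degree
tests for polynomials, see~\cite{AKKLR}. In nilpotent groups of bounded class it is
available because word maps are polynomial, a fact exploited by
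Martino--Tointon--Valiunas--Ventura~\cite{MTVV} in their study of equations over virtually
nilpotent groups. The point of Theorem~\ref{thm:main} is that, in a metabelian group, the
dimension of the cube can be bounded in terms of the equation alone.
\end{rem}

Section~\ref{2} deals with metabelian groups, and contains the proofs of
Theorem~\ref{thm:main} and its corollaries. In Section~\ref{3} we construct the groups of
Theorem~\ref{thm:three}, by modifying those of~\cite{Y}. Squarefree exponents are treated
in Section~\ref{4}. Throughout, groups act on their normal sections on the left, by
conjugation.

\section{Metabelian groups and the proof of Theorem~\ref{thm:main}}\label{2}

Let $\Phi$ be the free group on a finite set $\Sigma$, and let $\Phi\to H$, $u\mapsto
\overline{u}$, be an epimorphism with kernel $R$. Consider the free left $\Z H$-module
with basis $\{e_s : s\in\Sigma\}$. The \emph{Fox derivative} is the unique map $D$ from
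$\Phi$ to this module such that
 $$
D(s)=e_s \quad (s\in\Sigma), \qquad D(uv)=D(u)+\overline{u}\,D(v) \quad (u,v\in\Phi).
 $$
In particular, $D(u^{-1})=-\overline{u}^{\,-1}D(u)$. We shall use the following classical
result.

\begin{thm}[Magnus, \cite{Ma}]\label{thm:magnus}
The restriction of $D$ to $R$ induces an injective homomorphism of $\Z H$-modules
$R/R'\to\bigoplus_{s\in\Sigma}\Z H e_s$.
\end{thm}

Given elements $y_1,\ldots,y_c$ of a group and a subset $S\subseteq\{1,\ldots,c\}$, we
write $y_S$ for the product of the $y_m$ with $m\in S$, taken in increasing order of $m$;
thus, $y_\emptyset=1$. The next proposition is the heart of the paper. Note that no
finiteness is assumed.

\begin{prop}\label{prop:cube}
Let $G$ be a group, let $N\unlhd G$ be metabelian, and let $w$ be an equation of length
$\ell$ over $G$, in $k$ variables. Let $x\in G^{\,k}$ and $y_1,\ldots,y_{2\ell}\in N^k$.
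If $w(xy_S)=1$ for every non-empty $S\subseteq\{1,\ldots,2\ell\}$, then $w(x)=1$.
\end{prop}

\begin{proof}
Write $x=(x_1,\ldots,x_k)$ and $y_m=(y_{m,1},\ldots,y_{m,k})$. Replacing $G$ by a subgroup,
and $N$ by its intersection with that subgroup, we may assume that $G$ is generated by the
elements $x_i$, $y_{m,i}$ and the constants $g_0,\ldots,g_\ell$ of $w$. Put $A=N'$,
$H=G/A$ and $B=N/A$. Then $A$ is a $\Z H$-module, and $B$ is an abelian normal subgroup of
$H$.

For $0\leqslant j\leqslant\ell$ and $y\in N^k$, let $u_j(y)\in H$ be the image of the
prefix $g_0x_{i_1}^{\e_1}\cdots x_{i_j}^{\e_j}g_j$ evaluated at $xy$. Moving the
coordinates of $y$ to the left, we get
 \begin{equation}\label{eq:beta}
u_j(y)=\beta_j(y)\,u_j(1),
 \end{equation}
where $\beta_j(y)\in B$ is a product of coordinates of $y$ and their inverses, conjugated
by elements not depending on $y$. As $B$ is abelian, $\beta_j\colon N^k\to B$ is a
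homomorphism. The hypothesis for $S=\{1\}$, $\{2\}$ and $\{1,2\}$ says that
$\beta_\ell(y_1)$, $\beta_\ell(y_2)$ and their product are all equal to $u_\ell(1)^{-1}$.
Hence $u_\ell(1)=1$, that is, $w(x)\in A$.

Let $\Phi$ be the free group on a set with one symbol for each of the generators $x_i$,
$y_{m,i}$ and $g_j$, and let $R$ be the kernel of $\Phi\to G\to H$. For each $S$, let
$W_S\in\Phi$ be the formal word spelling out $w(xy_S)$. We have just seen that $W_S\in R$
for all $S$, including $S=\emptyset$. We are going to find coefficients $c_S\in\Z H$, with
$c_\emptyset=1$, such that
 \begin{equation}\label{eq:syz}
\sum_S c_S\,D(W_S)=0.
 \end{equation}
This will finish the proof. Indeed, by Theorem~\ref{thm:magnus}, the same linear relation
then holds among the classes of the $W_S$ in $R/R'$. Applying the module homomorphism
$R/R'\to A$ induced by $\Phi\to G$, and writing $A$ additively, we obtain $\sum_S c_S\cdot
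w(xy_S)=0$. By hypothesis, the left-hand side is just $w(x)$.

For $1\leqslant j\leqslant\ell$, define two homomorphisms $\lambda_j,\rho_j\colon N^k\to
B$ by
 $$
(\lambda_j,\rho_j)=
\begin{cases}
(\beta_{j-1},\beta_j) & \text{if } \e_j=1,\\
(\beta_j,\beta_{j-1}) & \text{if } \e_j=-1.
\end{cases}
 $$
Let $i=i_j$, and let $V_S=x_i\prod_{m\in S}y_{m,i}\in\Phi$. The $j$-th occurrence of a
variable in $w$ gives the subword $V_S^{\e_j}$ of $W_S$, whose contribution to $D(W_S)$ is
$\e_j\,v(y_S)D(V_S)$. Here $v(y)=u_{j-1}(y)$ if $\e_j=1$, and
$v(y)=u_j(y)\overline{g_j}^{\,-1}$ if $\e_j=-1$. In both cases, \eqref{eq:beta} gives
 $$
v(y)=\lambda_j(y)\,v(1), \qquad
v(y)\,\overline{(xy)_i}=\rho_j(y)\,v(1)\,\overline{x_i} \qquad (y\in N^k),
 $$
where $\overline{(xy)_i}$ is the image in $H$ of the $i$-th coordinate of $xy$. Expanding
$D(V_S)$, and applying the second equality with $y=y_{S\cap\{1,\ldots,t-1\}}$, we see that
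$D(W_S)$ is the sum of the following terms, in which $h$ stands for an element of $H$
depending on the term but not on $S$:
\begin{enumerate}
\item[(a)] for each $0\leqslant j\leqslant\ell$, the term
$\big(\prod_{m\in S}\beta_j(y_m)\big)\,h\,e_{g_j}$;
\item[(b)] for each $1\leqslant j\leqslant\ell$, with $i=i_j$, the term
$\e_j\big(\prod_{m\in S}\lambda_j(y_m)\big)\,h\,e_{x_i}$;
\item[(c)] for each $1\leqslant j\leqslant\ell$, with $i=i_j$, and each $t\in S$, the term
 $$
\e_j\Big(\prod_{m\in S,\ m<t}\rho_j(y_m)\Big)
\Big(\prod_{m\in S,\ m\geqslant t}\lambda_j(y_m)\Big)\,h\,e_{y_{t,i}}.
 $$
\end{enumerate}

Now put $a_j=\rho_j(y_j)$ and $a_{\ell+j}=\lambda_j(y_{\ell+j})$ for $1\leqslant
j\leqslant\ell$, and define
 $$
c_S=(-1)^{|S|}\prod_{m\in S}a_m^{-1}.
 $$
Fix one of the terms above and regard it as a function $T(S)$ of $S$, equal to zero in
case~(c) when $t\notin S$. We claim that there is an index $m$ such that
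 \begin{equation}\label{eq:eigen}
T(S\cup\{m\})=a_mT(S) \qquad\text{for all } S \text{ with } m\notin S.
 \end{equation}
In case~(a), each $\beta_j$ equals some $\rho_{j'}$ or some $\lambda_{j'}$, and we take
$m=j'$ or $m=\ell+j'$, respectively. In case~(b), we take $m=\ell+j$. In case~(c), we take
$m=j$ if $t>\ell$, so that $m<t$; and we take $m=\ell+j$ if $t\leqslant\ell$, so that
$m>t$. Since $B$ is abelian, this proves the claim.

By~\eqref{eq:eigen}, the summands of $\sum_S c_ST(S)$ corresponding to $S$ and to
$S\cup\{m\}$ cancel. So, this sum vanishes for every term, and~\eqref{eq:syz} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $x\in X$, and choose $y_1,\ldots,y_{2\ell}\in N^k$ independently and uniformly at
random. For each of the $4^\ell-1$ non-empty sets $S$, the tuple $xy_S$ is uniformly
distributed in $X$. Hence, the probability that at least one of them is not a solution is
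at most $(4^\ell-1)4^{-\ell}<1$. For some choice they are all solutions and, by
Proposition~\ref{prop:cube}, so is $x$. The last assertion is the case $N=G$.
\end{proof}

To pass to profinite groups we use a standard density argument, which we isolate because
it will be needed again in Section~\ref{4}.

\begin{lemma}\label{lem:dens}
Let $G$ be a profinite group, let $N_0\unlhd G$ be open, let $w$ be an equation over $G$
in $k$ variables, and let $\delta>0$. Suppose that, for all open normal subgroups
$K\leqslant N\leqslant N_0$ of $G$, every coset of $(N/K)^k$ in $(G/K)^k$ with a
proportion of solutions greater than $1-\delta$ consists of solutions. Then the set of
solutions in $G^{\,k}$ has the same Haar measure as its interior.
\end{lemma}

\begin{proof}
Let $\mu$ be the Haar measure on $G^{\,k}$, and let $Y$ be the set of solutions with its
interior removed. Suppose that $\mu(Y)>0$. Since $Y$ is closed, $\mu(Y)$ is the infimum of
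the numbers $\mu(YN^k)$, where $N\leqslant N_0$ runs over the open normal subgroups of
$G$. Choose $N$ with $\mu(Y)>(1-\delta)\mu(YN^k)$. Then some coset $X$ of $N^k$ meeting
$Y$ satisfies $\mu(X\cap Y)>(1-\delta)\mu(X)$. By hypothesis, $w(x)\in K$ for all $x\in X$
and all open normal $K\leqslant N$. So, the open set $X$ consists of solutions,
contradicting $X\cap Y\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prof}]
Take an open metabelian $N_0\unlhd G$. By Theorem~\ref{thm:main}, Lemma~\ref{lem:dens}
applies with $\delta=4^{-\ell}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fg}]
We compare with a finite quotient, as Antol\'{\i}n--Martino--Ventura~\cite{AMV} do for the
commutator. Finitely generated metabelian groups are residually finite, by a theorem of
Hall~\cite{Ha}. So, if $w$ is not a law in $G$, then it is not a law in some finite
quotient $Q$. Solutions in $G$ project to solutions in $Q$; hence, the limsup in the
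statement is at most $P_w(Q)$. This is less than $1-4^{-\ell}$, by
Theorem~\ref{thm:main}.
\end{proof}

\section{Groups of derived length three}\label{3}

The groups in~\cite{Y} are built from a $p$-group whose $p$-th power map is the product of
$p$ coordinates, cyclically permuted by an automorphism. One takes a central product of
many copies of it, lets an abelian group act, and then forms iterated wreath products to
raise the exponent. We follow the same scheme, with two changes which keep the derived
length down. The basic group is replaced by a metabelian one; and the exponent is raised
by enlarging the abelian group on top.

\begin{lemma}\label{lem:basic}
For every prime $p$, there exist a finite metabelian $p$-group $B$, an automorphism
$\sigma$ of $B$ with $\sigma^p=1$, and a central element $z\in B$ of order $p$, such that
\begin{enumerate}
\item[(i)] $\sigma(z)=z$, and $v^p\in\langle z\rangle$ for every $v\in B$;
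\item[(ii)] $\big(b\,\sigma(b)\cdots\sigma^{p-1}(b)\big)^p\neq 1$ for some $b\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=\F_p[s_1,\ldots,s_p]/(s_1^2,\ldots,s_p^2)$, let $I$ be the ideal generated by
the $s_i$, and consider the $\Lambda$-module
 $$
M=\bigoplus_{i=1}^p(\Lambda/s_i\Lambda)\,m_i .
 $$
Note that $I^pM=0$. Let $T$ be the elementary abelian $p$-group with basis
$t_1,\ldots,t_p$, and let $t_i$ act on $M$ as $1+s_i$. We define $B$ to be the subgroup of
the metabelian group $M\rtimes T$ generated by the elements $b_i=m_it_i$. The cyclic
permutation of the indices induces an automorphism $\sigma$ of $M\rtimes T$, which
preserves $B$. The element
 $$
z=\sum_{i=1}^p\Big(\prod_{j\neq i}s_j\Big)m_i\in M
 $$
is non-zero, and it is fixed by $T$ and by $\sigma$.

Looking at the abelian quotient $M/IM\times T$, we see that every $v\in B$ has the form
$v=mt$, with $t=\prod_i t_i^{\alpha_i}$ and $m\equiv\sum_i\alpha_im_i$ modulo $IM$, for
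the same $\alpha_1,\ldots,\alpha_p\in\F_p$. Since $t-1$ acts as $\sum_j\alpha_js_j$ modulo
$I^2$, and $I^pM=0$, we have
 $$
v^p=(1+t+\cdots+t^{p-1})m=(t-1)^{p-1}m
=\Big(\sum_j\alpha_js_j\Big)^{p-1}\sum_i\alpha_im_i=(p-1)!\,\alpha_1\cdots\alpha_p\,z.
 $$
For $v=b_1b_2\cdots b_p$ this is $-z$. Hence $z\in B$, and both assertions follow, with
$b=b_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $p^a$ be the exact power of $p$ dividing $n$, and put $q=p^{a-2}$. In a $p$-group, the
equation $x^n=1$ is equivalent to $x^{p^2q}=1$.

Take $B$, $\sigma$, $z$ and $b$ as in Lemma~\ref{lem:basic}. Let $C$ be the direct product
of $q$ copies of $B$, and let $\tau$ be its automorphism
 $$
\tau(v_1,\ldots,v_q)=(\sigma(v_q),v_1,\ldots,v_{q-1}).
 $$
Then $\tau^q$ acts as $\sigma$ on each coordinate, and $\tau^{pq}=1$. The subgroup
$Z=\langle z\rangle\times\cdots\times\langle z\rangle$ is central in $C$ and
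$\tau$-invariant, it has exponent $p$, it contains all the $p$-th powers in $C$, and it is
fixed pointwise by $\tau^q$.

Let $E=(\Z/pq\Z)^r$, and form the group
 $$
\widetilde{G}=C^{E}\rtimes(E\times\langle\tau\rangle),
 $$
where $E$ permutes the coordinates of $C^E$ by translation, and $\tau$ acts on each of
them. The subgroup $K=\{(z_e)_{e\in E}\in Z^E : \prod_e z_e=1\}$ is normal in
$\widetilde{G}$, and we put $G_r=\widetilde{G}/K$. This is a finite $p$-group. Since
$C^E$ is metabelian and $E\times\langle\tau\rangle$ is abelian, its derived length is at
most $3$.

Let us see that $x^n$ is not a law in $G_r$. The copy of $C$ at the coordinate $0\in E$
generates, together with $\tau$, a subgroup $C\rtimes\langle\tau\rangle$ which intersects
$K$ trivially. In this subgroup, the element $g=(b,1,\ldots,1)\tau$ satisfies
$g^q=(b,\ldots,b)\tau^q$. Hence, $g^{pq}$ is the element of $C$ with all its coordinates
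equal to $b\,\sigma(b)\cdots\sigma^{p-1}(b)$ and, by Lemma~\ref{lem:basic}(ii),
$g^{p^2q}\neq 1$.

On the other hand, let $g\in\widetilde{G}$ be any element whose component $e\in E$ has
order $pq$; the proportion of such elements is $1-p^{-r}$. Put $h=g^q$. Then $h^p\in C^E$,
and so $h^{p^2}\in Z^E$. Since $C^E$ and $\tau^q$ centralize $Z^E$, the element $h$ acts
on $Z^E$ as the translation by $qe$, which has order $p$. But $h$ commutes with $h^{p^2}$
and so, the coordinates of $h^{p^2}$ are constant along each coset of $\langle qe\rangle$
in $E$. Their product over such a coset is a $p$-th power in $Z$, hence trivial.
Therefore, $g^{p^2q}=h^{p^2}\in K$. This proves~(i).

For~(ii), take $G=\prod_{r\geqslant 1}G_r$. Its set of solutions is a product of proper
subsets of the groups $G_r$, so it has empty interior; and its measure is at least
$\prod_{r\geqslant 1}(1-p^{-r})>0$. The derived length of $G$ is at most $3$, and it
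cannot be smaller by Corollary~\ref{cor:prof}.
\end{proof}

\section{Squarefree exponents}\label{4}

Khukhro~\cite{Kh} proved that a soluble group with a splitting automorphism of prime order
is nilpotent. For Theorem~\ref{thm:sqfree} we need a version of this in which the identity
is only known to hold on most of a coset. It comes from a cancellation similar to the one
in Proposition~\ref{prop:cube}.

\begin{lemma}\label{lem:class}
Let $p$ be a prime, let $G$ be a finite group, and let $N\unlhd G$ be soluble of derived
length at most $d$. Suppose that, in some coset $X$ of $N$, the proportion $\eta$ of
elements with $x^p\neq 1$ is less than $2^{-p-1}$. Then $N$ is nilpotent of class at most
$d(p-1)^d$.
\end{lemma}

\begin{proof}
In this proof, a \emph{section} means an abelian group $M=M_1/M_2$, where $M_2\leqslant
M_1\leqslant N$ are normal subgroups of $G$. For $x\in G$ and $j\geqslant 0$, let
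$\nu_j^x$ be the endomorphism $1+x+\cdots+x^{j-1}$ of $M$, so that $(mx)^j=\nu_j^x(m)x^j$
in $G/M_2$. Put
 $$
X_M=\{x\in X \ : \ \nu_p^x=0 \text{ on } M\},
 $$
which is a union of cosets of $M_1$. If $x\in X\setminus X_M$, then the solutions in
$M_1x$ lie over a single fibre of a non-zero endomorphism of $M$; so, they form at most
half of $M_1x$. Hence, $|X\setminus X_M|\leqslant 2\eta|X|$.

We claim that, if $L\leqslant N$ is normal in $G$ and $L'$ centralizes a section $M$, then
 \begin{equation}\label{eq:engel}
[M,\underbrace{L,\ldots,L}_{p-1}]=1.
 \end{equation}
Let $B=L/L'$, and fix $c_1,\ldots,c_{p-1}\in B$. The group $G/L'$ acts on both $M$ and
$B$, and the sets $X$, $X_M$ and $X_B$ are unions of cosets of $L'$; we regard them as
subsets of $G/L'$. For $1\leqslant j<p$, the polynomial $1+t+\cdots+t^{j-1}$ is a unit in
$\Z[t]/(1+t+\cdots+t^{p-1})$: its inverse is $1+t^j+\cdots+t^{j(j'-1)}$, where $jj'\equiv
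1$ modulo $p$. So, for $x\in X_B$, there are unique elements $b_j\in B$ with
$\nu_j^x(b_j)=c_j$. They depend only on the coset $Bx$ and thus, for each
$S\subseteq\{1,\ldots,p-1\}$, the map $x\mapsto b_Sx$ is a permutation of $X_B$. Since
$2\eta+2^{p-1}\cdot 2\eta<1$, there exists $x\in X_B$ such that $b_Sx\in X_M$ for all $S$.
This means that, as endomorphisms of $M$,
 $$
\sum_{j=0}^{p-1}\nu_j^x(b_S)\,x^j=0 \qquad\text{for all } S.
 $$
Multiplying on the left by $(-1)^{|S|}c_S^{-1}$, where $c_S=\prod_{i\in S}c_i$, and adding
over $S$, we get
 $$
\sum_{j=0}^{p-1}\Big(\prod_{i=1}^{p-1}\big(1-c_i^{-1}\nu_j^x(b_i)\big)\Big)x^j=0.
 $$
For $j\geqslant 1$, the factor with $i=j$ vanishes. What remains is
$\prod_i(1-c_i^{-1})=0$ on $M$. As the $c_i$ were arbitrary, this is~\eqref{eq:engel}.

It follows that, if $L\leqslant N$ is normal in $G$ and has derived length at most $e$,
then every section $M$ has a $G$-invariant series of length at most $(p-1)^e$ whose
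factors are centralized by $L$. Indeed, this is clear for $e=0$; in general, take such a
series for $L'$, and refine each of its factors using~\eqref{eq:engel}. Applying this with
$L=N$ to the $d$ factors of the derived series of $N$, we obtain the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqfree}]
Assume first that $n=p$ is prime. Put $c=d(p-1)^d$ and $\delta=2^{-c-p-1}$. By
Lemma~\ref{lem:class}, $N$ is nilpotent of class at most $c$.

Fix $x_0\in X$. Choose $y_1,\ldots,y_{c+1}\in N$ independently and uniformly at random,
and put $x=x_0(y_1\cdots y_{c+1})^{-1}$. If $S$ is a proper subset of $\{1,\ldots,c+1\}$,
then some $y_m$ occurs exactly once in the resulting expression for $xy_S$, and so $xy_S$
is uniformly distributed in $X$. Since $2^{c+1}\delta<1$, we can make the choice in such a
way that $(xy_S)^p=1$ for every proper subset $S$. In particular $x^p=1$ and so, for all
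$S$,
 $$
(xy_S)^p=\prod_{i=1}^{p}x^iy_Sx^{-i}.
 $$

We now use a standard deletion argument due to Higman (see~\cite[Chapter~3]{Ne}). In the
free group $\Phi$ on symbols $z_{m,i}$, where $1\leqslant m\leqslant c+1$ and $1\leqslant
i\leqslant p$, let $W=\prod_{i}z_{1,i}\cdots z_{c+1,i}$. Let $\pi_m$ be the endomorphism
of $\Phi$ which deletes $z_{m,1},\ldots,z_{m,p}$; these are commuting idempotents. Define
$W_0=W$ and $W_m=W_{m-1}\pi_m(W_{m-1})^{-1}$. Then $W_{c+1}$ is killed by every $\pi_m$.
So, each non-constant monomial in its Magnus expansion has degree at least $c+1$, and
$W_{c+1}\in\gamma_{c+1}(\Phi)$. Moreover, $W_{c+1}$ is the product of $W$ and words of the
form $(\pi_{m_1}\cdots\pi_{m_s}(W))^{\pm1}$ with $s\geqslant 1$. Under the homomorphism
$\Phi\to N$ given by $z_{m,i}\mapsto x^iy_mx^{-i}$, the word $W_{c+1}$ maps to $1$, the
word $W$ maps to $x_0^p$, and each of the other factors maps to $(xy_S)^{\pm p}=1$ for a
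proper subset $S$. Therefore, $x_0^p=1$.

Now let $n$ be squarefree and $N$ nilpotent, and take for $\delta$ the least of the
constants just obtained for the primes dividing $n$. The proportion of solutions does not
decrease on passing to a quotient, and the subgroups $O_{p'}(N)$ intersect trivially. So,
we may assume that $N$ is a $p$-group, for some prime $p$. Pick a solution $t\in X$, and
write $t=su$, where $s$ is its $p'$-part and $u$ is its $p$-part; note that $s^n=u^n=1$.

The $p'$-part of any $x\in X$ is a $p'$-element of $sN$ and so, by the Schur--Zassenhaus
theorem, it is conjugate to $s$ under $N$. The elements of $X$ whose $p'$-part is exactly
$s$ are those of the form $sv$, with $v\in uC_N(s)$; and $(sv)^n=v^n$. Hence, the
proportion of solutions in $X$ is the same as in the coset $uC_N(s)$ of the $p$-group
$\langle u\rangle C_N(s)$. If $p$ divides $n$, then $v^n=1$ is equivalent to $v^p=1$, and
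this proportion is $1$ by the prime case. Otherwise $u=1$ and the proportion is
$1/|C_N(s)|$; being greater than $1/2$, it is again $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sqfree}]
The case $n=1$ is trivial. Otherwise, take an open soluble $N_0\unlhd G$, also
pronilpotent in the second case. By Theorem~\ref{thm:sqfree}, Lemma~\ref{lem:dens} applies
to the equation $x^n$.
\end{proof}

\end{document}
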